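\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\spun}{Span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RS}{RS}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Reed-Solomon Codes with Near-Optimal Load-Balanced Repair:\\ A Multivariate Basis-Transformation Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A maximum distance separable (MDS) code is $\eps$-MSR if every lost symbol can be rebuilt with each helper node sending at most $1+\eps$ times its share under the cut-set bound. Rawat et al.\ constructed such array codes of length $n$ with a fixed number of parities and subpacketization $O(\log n)$. Guruswami and Jiang asked whether Reed-Solomon (RS) codes can also be $\eps$-MSR with low subpacketization, and answered the question at constant rate. For a fixed number of parities and small $\eps$, the known RS constructions have subpacketization at least exponential in $n$. In this paper, we answer the question affirmatively in that regime and at all intermediate rates. We extend the basis transformation of Qiu, Fang, Xia, and Fu to a multivariate monomial array and take sums of monomials as evaluation points. For fixed redundancy and fixed $\eps$, this gives $\eps$-MSR RS codes with subpacketization $(\log n)^{O(\log\log\log n)}$, while $\Omega(\log n)$ is necessary. For arbitrary redundancy and fixed $\eps$, it gives subpacketization $\exp(O(\log^6 n))$. Both constructions work over every base field, for every extension degree above the stated threshold, and for every helper set.
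\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{eed--Solomon} (RS) codes protect data in many distributed storage systems, and the traffic needed to replace a failed node is one of their main operating costs. Suppose that each node of an $(n,k)$ MDS code holds $\ell$ symbols of a base field $\F$. The number $\ell$ is the \emph{subpacketization}. If a node is repaired from $d$ helpers and $s=d-k+1$, then the cut-set bound of Dimakis et al.~\cite{Dimakis} forces the helpers to send at least $\ell/s$ symbols on average. Minimum storage regenerating (MSR) codes are those in which every helper sends exactly this amount.

Using the repair framework of Guruswami and Wootters~\cite{GW}, Tamo, Ye, and Barg~\cite{TYB} showed that RS codes can be MSR codes. For a code over $\K$ with evaluation points $\alpha_1,\dots,\alpha_n$, they repair node $i$ by means of an $\F$-subspace $S\subseteq\K$ with
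\begin{equation}\label{eq:exact}
\K=S\oplus\alpha_iS\oplus\dots\oplus\alpha_i^{s-1}S,
\qquad \alpha_jS=S\quad(j\ne i).
\end{equation}
Qiu, Fang, Xia, and Fu~\cite{QFXF} obtained such subspaces from a transformation of the monomial basis governed by the Euclidean algorithm, and thereby removed a congruence condition from~\cite{TYB}. Exact optimality nevertheless remains expensive. For $d=n-1$ and $k\ge3$, the least possible $\ell$ is $s$ times the least product of $n$ pairwise coprime integers that are at least $s$~\cite{Li,FQXF}. This is $n^{n+o(n)}$ for fixed $s\ge 2$.

Rawat, Tamo, Guruswami, and Efremenko~\cite{RTGE} introduced \emph{$\eps$-MSR codes}, in which \emph{each} helper may send $(1+\eps)\ell/s$ symbols. The relaxation keeps the load balanced among the helpers. For fixed redundancy $r=n-k$, it lowers the subpacketization of array codes to $O(\log n)$; see~\cite{RRT} for arbitrary helper sets. Guruswami and Jiang~\cite{GJ} asked whether RS codes can be $\eps$-MSR with low subpacketization. They gave a partial answer, namely $\ell=n^{O(1/\eps)}$ when the rate is a constant less than one. Their scheme leaves a group of surviving nodes out of each repair, as does the later scheme of~\cite{ZFF}. This option disappears when $\eps<1/(r-1)$, because omitting even one survivor forces some helper to send $\ell/(r-1)$ symbols.

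Other near-optimal RS schemes control the total download. Those of Ye and Barg~\cite{YB} and of Chowdhury and Vardy~\cite{CV} have $\ell$ exponential in $n$. Li, Wang, and Jafarkhani~\cite{LWJ} reduce $\ell$ by letting some helpers send much more than others. To our knowledge, for fixed $r$ and small $\eps$, no $\eps$-MSR RS codes with subexponential subpacketization were known. \textbf{Can RS codes be $\eps$-MSR with low subpacketization in the high-rate regime for which the notion was introduced?}

We show that they can. We arrange a power basis of $\K$ as a multidimensional array of monomials, color its positions, and let the color of a position select one of the aggregated columns of~\cite{QFXF}. The resulting subspace satisfies Eq.~\eqref{eq:exact} approximately, and the download from a helper is bounded by a count of colors (Theorem~\ref{thm:main}). No intermediate subfield is used. Two choices of colorings then give, for fixed $\eps$,
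\[
\ell=(\log n)^{O(\log\log\log n)}\quad\text{for fixed }r,
\qquad\qquad
\ell=\exp\bigl(O(\log^6n)\bigr)\quad\text{for all }r;
\]
see Theorems~\ref{thm:bounded} and~\ref{thm:all} and Table~\ref{tab:compare}. The first bound is far below $n$. It rests on the observation that a sum of many monomials disturbs a suitable coloring no more than the worst of these monomials does.

\begin{table}[t]
\centering
\caption{Subpacketization for fixed $r$, fixed $\eps<1/r$, and $d=n-1$}
\label{tab:compare}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Code & Guarantee & Subpacketization\\
\hline
RS codes in~\cite{TYB,QFXF} & $\ell/r$ per helper & $n^{n+o(n)}$\\
\hline
RS codes in~\cite{YB,CV} & total download only & $2^{\Theta(n)}$\\
\hline
RS codes in this paper & $(1+\eps)\ell/r$ per helper & $(\log n)^{O(\log\log\log n)}$\\
\hline
Array codes in~\cite{RTGE} & $(1+\eps)\ell/r$ per helper & $O(\log n)$\\
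\hline
Lower bound (Proposition~\ref{prop:lower}) & $(1+\eps)\ell/r$ per helper & $\Omega(\log n)$\\
\hline
\end{tabular}
\end{table}

Several other ingredients come from earlier work. Nearly invariant boxes of monomials are the basis of asymptotic interference alignment~\cite{CJMRS}. Reading the exponents of one field generator digit by digit is the method of~\cite{YB}. Dividing a node into blocks, so that any two nodes conflict in few of them, is the method of~\cite{RTGE}. Set systems with small intersections are used for exact RS repair with few helpers in~\cite{Li,FQXF}.

Section~\ref{sec:pre} fixes the repair model and collects three lemmas. Section~\ref{sec:main} contains the constructions and the lower bound, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:pre}

The following conventions are in force.
\begin{itemize}
\item We write $[a,b]=\{a,a+1,\dots,b\}$, $[n]=[1,n]$, and $\Z_p=\Z/p\Z$, where $p$ need not be prime.
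\item The indicator vector of $A\subseteq[m]$ is $\one_A\in\{0,1\}^m$.
\item $\F$ is an arbitrary finite field, $\K$ is its extension of degree $\ell$, and $\tr$ is the trace from $\K$ to $\F$. Spans and dimensions are taken over $\F$.
\item We assume $0<\eps<1$. Logarithms are natural unless a base is shown.
\end{itemize}

\subsection{RS codes and load-balanced repair}

For a set $\Omega=\{\alpha_1,\dots,\alpha_n\}$ of $n$ distinct elements of $\K$, let
\[
\RS_\K(n,k,\Omega)=\{(f(\alpha_1),\dots,f(\alpha_n)):f\in\K[x],\ \deg f<k\}.
\]
Its dual consists of the vectors $(\nu_jf(\alpha_j))_{j\in[n]}$ with $\deg f<n-k$, where $\nu_j=\prod_{j'\ne j}(\alpha_j-\alpha_{j'})^{-1}$.

\begin{definition}[\cite{RTGE}]
Let $1\le k<d\le n-1$ and $s=d-k+1$. The code $\RS_\K(n,k,\Omega)$ is \emph{$\eps$-MSR with repair degree $d$} if the following holds for every $i\in[n]$ and every $\cH\subseteq[n]\setminus\{i\}$ of size $d$. The symbol $c_i$ of a codeword can be recovered $\F$-linearly from at most $(1+\eps)\ell/s$ $\F$-linear functionals of each $c_j$, $j\in\cH$.
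\end{definition}

We use the trace repair scheme of~\cite{GW} in the following form. The extra space $W$ covers the part of $\K$ that the shifts of $S$ miss.

\begin{lemma}\label{lem:repair}
Let $S,W\subseteq\K$ be $\F$-subspaces, and put
\begin{equation}\label{eq:U}
U_j=W+\sum_{v=0}^{s-1}\alpha_j^vS,\qquad j\in[n].
\end{equation}
If $U_i=\K$, then node $i$ can be repaired from any $d=k+s-1$ other nodes, with helper $j$ sending $\dim U_j$ symbols of $\F$.
\end{lemma}

\begin{proof}
Puncture the code to $\cH\cup\{i\}$, and let $\nu_j$ be the dual multipliers of the punctured code, which has redundancy $s$. For $\zeta\in\K$ and $v\in[0,s-1]$,
\[
\tr(\zeta\alpha_i^v\nu_ic_i)=-\sum_{j\in\cH}\tr(\zeta\alpha_j^v\nu_jc_j).
\]
Helper $j$ sends $\tr(\xi\nu_jc_j)$ for $\xi$ in a basis of $U_j$. The right-hand side is then known for $\zeta\in S$ and every $v$, and also for $\zeta\in W$ and $v=0$. Hence $\tr(\xi\nu_ic_i)$ is known for all $\xi\in U_i=\K$. Since the trace form is nondegenerate, this determines $c_i$.
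\end{proof}

\subsection{The Euclidean basis transformation}

Define an $a\times b$ matrix $E(a,b)$ recursively. It is empty if $ab=0$, and otherwise
\[
E(a,b)=
\begin{cases}
[\,I_a\mid E(a,b-a)\,], & b\ge a,\\
E(b,a)^{\top}, & b<a.
\end{cases}
\]
In other words, the rectangle is cut into squares by the Euclidean algorithm, and each square is filled with an identity matrix. For $p\ge s$, denote the columns of $E(s,p)$ by $g_0,\dots,g_{p-1}\in\F^s$, with indices read in $\Z_p$. For $g=(g^{(0)},\dots,g^{(s-1)})\in\F^s$, write $g(\beta)=\sum_{a=0}^{s-1}g^{(a)}\beta^a$.

These columns encode the transformation of~\cite{QFXF}. There, $\alpha$ has degree $p$ over $\F$ and $\beta$ has degree $s$ over $\F(\alpha)$. Partition, transposition, and column aggregation produce the subspace
\begin{equation}\label{eq:onedim}
\spun\{\alpha^zg_z(\beta):z\in[0,p-1]\},
\end{equation}
whose multiples by $1,\alpha,\dots,\alpha^{s-1}$ span $\F(\alpha,\beta)$. We need only the following property of the columns. Matrices with this property were studied by Hollmann and Tolhuizen~\cite{HT} for burst erasure correction. A proof is included in Appendix~\ref{app:window}.

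\begin{lemma}\label{lem:window}
For $p\ge s$ and every $\gamma\in\Z_p$, the vectors $g_\gamma,g_{\gamma-1},\dots,g_{\gamma-s+1}$ form a basis of $\F^s$.
\end{lemma}

\subsection{Set systems with small intersections}

The last tool is a standard design of the kind used by Nisan and Wigderson~\cite{NW}. It is proved in Appendix~\ref{app:design}.

\begin{lemma}\label{lem:design}
Let $L\ge2$ be an integer and $0<\eta\le1/2$. There are integers $1\le w\le m\le14\eta^{-2}\log L$ and $L$ subsets of $[m]$, each of size $w$, any two of which share at most $\eta w$ elements. In particular, the subsets are distinct.
\end{lemma}

\section{Main results}\label{sec:main}

In this section, we reduce load-balanced repair to a coloring problem on $\Z^m$, and then solve that problem in two ways.

Fix integers $2\le s\le r$ and $p\ge s$, where $r$ is now an upper bound on the values of $s$ to be supported. Fix also distinct nonempty sets $\cE_1,\dots,\cE_n\subseteq\{0,1\}^m$. The set $\cE_j$ will list the exponents of the monomials in $\alpha_j$. We use the following terms.
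\begin{itemize}
\item $\Sigma_j\subseteq[0,s-1]^m$ is the set of sums of at most $s-1$ elements of $\cE_j$, with repetition allowed. It contains $0$.
\item A \emph{coloring for node $i$} is a map $\phi:\Z^m\to\Z_p$ for which some $e\in\cE_i$ satisfies
\begin{equation}\label{eq:pivot}
\phi(z+e)=\phi(z)+1\qquad\text{for all }z\in\Z^m.
\end{equation}
We call $e$ a \emph{pivot} of $\phi$.
\item The \emph{load} of node $j$ at $z\in\Z^m$ is
\[
L_j(\phi,z)=\min\bigl\{s,\ |\{\phi(z-\sigma):\sigma\in\Sigma_j\}|\bigr\}.
\]
\end{itemize}

\begin{theorem}\label{thm:main}
Suppose that every node $i$ has $T$ colorings $\phi_0,\dots,\phi_{T-1}$ such that
\begin{equation}\label{eq:load}
\frac1T\sum_{b=0}^{T-1}L_j(\phi_b,z)\le1+\frac\eps2
\qquad\text{for all }j\ne i\text{ and }z\in\Z^m.
\end{equation}
Let $P=\lceil8mr^2/\eps\rceil$, let $\ell$ be any integer with
\begin{equation}\label{eq:ell}
\ell\ge 4r^2TP^m/\eps,
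\end{equation}
and let $t$ be any element with $\K=\F(t)$. Put
\begin{equation}\label{eq:points}
y^z=t^{\,z_1+z_2P+\dots+z_mP^{m-1}}\quad(z\in\Z^m),
\qquad
\alpha_j=\sum_{e\in\cE_j}y^e\quad(j\in[n]).
\end{equation}
Then the $\alpha_j$ are distinct, and $\RS_\K(n,k,\{\alpha_1,\dots,\alpha_n\})$ is $\eps$-MSR with repair degree $k+s-1$ for every $k\in[1,n-s]$.
\end{theorem}

\subsection{A multivariate view of the basis transformation}

In Eq.~\eqref{eq:onedim}, each power $\alpha^z$ carries one vector from an $s$-dimensional space, and the vector is chosen by the residue of $z$ modulo $p$. We replace the powers of $\alpha$ by the monomials $y^z$, which behave like monomials in the $m$ variables $y_a=t^{P^{a-1}}$. We replace the residue by a color. Thus the repair subspace is spanned by elements of the form
\[
y^z\,g_{\phi(z)}(\beta).
\]
Shifting by $0,e,\dots,(s-1)e$, where $e$ is a pivot, brings $s$ consecutive colors to each position. By Lemma~\ref{lem:window}, they fill the $s$-dimensional space at that position. The other monomials of $\alpha_i$ can be eliminated by induction. Multiplication by $1,\alpha_j,\dots,\alpha_j^{s-1}$ brings to position $z$ only the colors on $z-\Sigma_j$, so helper $j$ pays at most $L_j(\phi,z)$ symbols there.

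\subsection{Two illustrative examples}

\begin{example}\label{ex:slab}
Let $s=p=2$, $m\ge10$, and $\phi(z)=\lfloor(z_1+\dots+z_{10})/10\rfloor\bmod2$. This is a coloring for any node whose evaluation point contains the monomial $y_1\cdots y_{10}$. Suppose that each monomial of $\alpha_j$ involves at most one of $y_1,\dots,y_{10}$. Then the load of node $j$ is $1$ unless $10$ divides $z_1+\dots+z_{10}$. Its average load is at most $1.1$, regardless of how many monomials $\alpha_j$ has.
\end{example}

\begin{example}\label{ex:crt}
Let $(p,s)=(6,4)$ and $m=3$. The Euclidean partition has one $4\times4$ square and two $2\times2$ squares, so $g_0(\beta),\dots,g_5(\beta)$ are
\[
1,\quad\beta,\quad\beta^2,\quad\beta^3,\quad1+\beta^2,\quad\beta+\beta^3.
\]
The map $\phi(z)=3z_1+4z_2\bmod6$ is a coloring for the node with evaluation point $y_1y_2$. The nodes with points $y_3$, $y_1$, and $y_2$ have loads $1$, $2$, and $3$. A period with small prime factors thus makes a partial conflict cheaper than a full one. Lemma~\ref{lem:window} allows us to choose such a period without regard to its residue modulo $s$.
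\end{example}

\subsection{Formal definition of the repair subspaces}

Assume the hypotheses of Theorem~\ref{thm:main}, and fix a failed node $i$ together with its colorings. Put
\[
\beta=t^{P^m},\qquad J=T\Bigl\lfloor\frac{\ell}{sTP^m}\Bigr\rfloor,\qquad
B=[0,P-1]^m,\qquad B^\circ=[s-1,P-s]^m.
\]
We use $J$ blocks, indexed by $b\in[0,J-1]$. Block $b$ receives the coloring $\phi_b:=\phi_{b\bmod T}$, so each coloring is used equally often. For $z\in B$ and $g\in\F^s$, define
\[
\langle b,z,g\rangle=y^z\beta^{bs}g(\beta),\qquad
X_{b,z}=\{\langle b,z,g\rangle:g\in\F^s\}.
\]
The elements $y^z\beta^{bs+a}$ with $z\in B$, $b\in[0,J-1]$, and $a\in[0,s-1]$ are exactly the powers $t^0,\dots,t^{sJP^m-1}$, each occurring once. Since $sJP^m\le\ell$, each $X_{b,z}$ has dimension $s$, and
\begin{equation}\label{eq:decomp}
\K=W_0\oplus\bigoplus_{b=0}^{J-1}\bigoplus_{z\in B}X_{b,z},
\qquad W_0=\spun\{t^a:sJP^m\le a<\ell\}.
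\end{equation}

\begin{definition}[Repair subspaces]\label{def:SW}
Set
\begin{align*}
S&=\spun\bigl\{\langle b,z,g_{\phi_b(z)}\rangle:\ b\in[0,J-1],\ z\in[0,P-s]^m\bigr\},\\
W&=W_0+\sum_{b=0}^{J-1}\ \sum_{z\in B\setminus B^\circ}X_{b,z}.
\end{align*}
\end{definition}

For $j\in[n]$, $z\in[0,P-s]^m$, and $v\in[0,s-1]$, expanding $\alpha_j^v$ gives
\begin{equation}\label{eq:expand}
\alpha_j^v\,\langle b,z,g\rangle=\sum_{(e_1,\dots,e_v)\in\cE_j^v}\langle b,\ z+e_1+\dots+e_v,\ g\rangle.
\end{equation}
Every position on the right lies in $B$, because its coordinates are between $0$ and $(P-s)+(s-1)$. The minimal polynomial of $t$ therefore plays no role.

\subsection{Proof of Theorem~\ref{thm:main}}

The elements $y^e$ with $e\in\{0,1\}^m$ are distinct members of the power basis of $\K$. Since the sets $\cE_j$ are distinct, so are the $\alpha_j$. Let $U_j$ be given by Eq.~\eqref{eq:U}, with $S$ and $W$ as in Definition~\ref{def:SW}. By Lemma~\ref{lem:repair}, the theorem follows from the next two lemmas.

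\begin{lemma}\label{lem:span}
$U_i=\K$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:decomp} and $W_0\subseteq U_i$, it suffices to prove $X_{b,z}\subseteq U_i$ for all $b$ and all $z\in B$. Fix $b$, and let $e=\one_D$ be a pivot of $\phi_b$. Define the linear function
\[
\lambda(z)=\sum_{a\in D}z_a-\sum_{a\notin D}z_a.
\]
For $e'\in\{0,1\}^m$, the difference $\lambda(e)-\lambda(e')$ is the Hamming distance between $e$ and $e'$. Hence
\begin{equation}\label{eq:lead}
\lambda(e')<\lambda(e)\qquad\text{for all }e'\in\cE_i\setminus\{e\}.
\end{equation}

We use induction on $\lambda(z)$ over the finite set $B$. Assume that $X_{b,z'}\subseteq U_i$ whenever $z'\in B$ and $\lambda(z')<\lambda(z)$. If $z\notin B^\circ$, then $X_{b,z}\subseteq W\subseteq U_i$.

Now let $z\in B^\circ$ and $v\in[0,s-1]$, and put $g=g_{\phi_b(z)-v}$. We have $z-ve\in[0,P-s]^m$, and Eq.~\eqref{eq:pivot} gives $\phi_b(z-ve)=\phi_b(z)-v$. Thus $\langle b,z-ve,g\rangle\in S$, and so
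\[
\alpha_i^v\,\langle b,z-ve,g\rangle\in U_i.
\]
Expand this element by Eq.~\eqref{eq:expand}. The tuple $(e,\dots,e)$ contributes $\langle b,z,g\rangle$. By Eq.~\eqref{eq:lead}, every other tuple contributes an element of some $X_{b,z'}$ with $z'\in B$ and $\lambda(z')<\lambda(z)$. These elements lie in $U_i$ by the induction hypothesis. Therefore
\[
\langle b,z,g_{\phi_b(z)-v}\rangle\in U_i\qquad\text{for all }v\in[0,s-1].
\]
By Lemma~\ref{lem:window}, these $s$ elements span $X_{b,z}$.
\end{proof}

\begin{lemma}\label{lem:dim}
For every $j\ne i$, we have $\dim U_j\le(1+\eps)\ell/s$.
\end{lemma}

\begin{proof}
We first bound $\dim W$. The definition of $J$ and Eq.~\eqref{eq:ell} give
\[
\dim W_0<sTP^m\le\frac{s\eps\ell}{4r^2}\le\frac{\eps\ell}{4s}.
\]
A point of $B\setminus B^\circ$ has a coordinate in a fixed set of $2(s-1)$ values, so $|B\setminus B^\circ|\le2msP^{m-1}$. The remaining part of $W$ therefore has dimension at most
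\[
sJ\cdot2msP^{m-1}\le\frac{2ms\ell}{P}\le\frac{s\eps\ell}{4r^2}\le\frac{\eps\ell}{4s}.
\]
Hence $\dim W\le\eps\ell/(2s)$.

By Eq.~\eqref{eq:expand}, the product of $\alpha_j^v$ and a generator $\langle b,z',g_{\phi_b(z')}\rangle$ of $S$ is a sum of elements $\langle b,z'+\sigma,g_{\phi_b(z')}\rangle$ with $\sigma\in\Sigma_j$ and $z'+\sigma\in B$. Consequently,
\begin{equation}\label{eq:helper}
U_j\subseteq W+\sum_{b=0}^{J-1}\sum_{z\in B}\spun\bigl\{\langle b,z,g_{\phi_b(z-\sigma)}\rangle:\sigma\in\Sigma_j\bigr\}.
\end{equation}
The summand indexed by $(b,z)$ lies in $X_{b,z}$ and has one generator for each color on $z-\Sigma_j$. Its dimension is thus at most $L_j(\phi_b,z)$. By Eq.~\eqref{eq:load}, the double sum has dimension at most
\[
\Bigl(1+\frac\eps2\Bigr)JP^m\le\Bigl(1+\frac\eps2\Bigr)\frac\ell s.
\]
Adding the bound on $\dim W$ proves the lemma, and with it Theorem~\ref{thm:main}.
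\end{proof}

\subsection{Application to Reed-Solomon codes with bounded redundancy}

We now apply Lemma~\ref{lem:design} twice. For fixed $r$ and $\eps$, the first application describes $n$ evaluation points by $O(\log n)$ monomials. The second describes these monomials by $O(\log\log n)$ variables. The colorings are those of Example~\ref{ex:slab}.

\begin{theorem}\label{thm:bounded}
There is an absolute constant $C$ with the following property. Let $2\le r<n$, and put
\[
\rho=r/\eps,\qquad\mu=\rho^2\log(\rho\log n).
\]
For every finite field $\F$ and every integer $\ell\ge\mu^{C\mu}$, there is an $n$-element set $\Omega\subseteq\K$ such that $\RS_\K(n,k,\Omega)$ is $\eps$-MSR with repair degree $d$ for all $1\le k<d\le n-1$ with $d-k+1\le r$.
\end{theorem}

\begin{proof}
Let $\eta=\eps/(4r)$. Lemma~\ref{lem:design} with $L=n$ gives sets $A_1,\dots,A_n\subseteq[M]$ of a common size $N$. The same lemma with $L=M\ge2$ gives sets $D_1,\dots,D_M\subseteq[m]$ of a common size $w$. They satisfy
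\begin{align}
|A_i\cap A_j|&\le\eta N\quad(i\ne j), & M&\le224\rho^2\log n,\label{eq:outer}\\
|D_u\cap D_{u'}|&\le\eta w\quad(u\ne u'), & m&\le224\rho^2\log M.\label{eq:inner}
\end{align}
Define
\[
\cE_j=\{\one_{D_u}:u\in A_j\},\qquad j\in[n].
\]
These sets are nonempty and distinct.

Fix $s\in[2,r]$ and a node $i$, and take $p=s$. For $u\in A_i$ and $\tau\in[0,w-1]$, put
\[
\omega_u(z)=\sum_{a\in D_u}z_a,\qquad
\phi_{u,\tau}(z)=\Bigl\lfloor\frac{\omega_u(z)+\tau}{w}\Bigr\rfloor\bmod s.
\]
Since $\omega_u(\one_{D_u})=w$, each $\phi_{u,\tau}$ is a coloring for node $i$ with pivot $\one_{D_u}$. This gives a list of $T=Nw$ colorings. To verify Eq.~\eqref{eq:load}, fix $j\ne i$ and $z\in\Z^m$.

\smallskip
\emph{Case 1: $u\notin A_j$.} By Eq.~\eqref{eq:inner}, $0\le\omega_u(e)\le\eta w$ for every $e\in\cE_j$. Hence $\omega_u(\sigma)\in[0,\Delta]$ for every $\sigma\in\Sigma_j$, where $\Delta=\lfloor(s-1)\eta w\rfloor$. The integers $\lfloor x/w\rfloor$ and $\lfloor(x-1)/w\rfloor$ differ only when $w$ divides $x$. It follows that
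\[
L_j(\phi_{u,\tau},z)\le1+\bigl|\{\delta\in[0,\Delta-1]:\ w\text{ divides }\omega_u(z)+\tau-\delta\}\bigr|.
\]
Each $\delta$ is counted for exactly one $\tau\in[0,w-1]$. The average load over $\tau$ is therefore at most $1+\Delta/w\le1+(s-1)\eta$.

\smallskip
\emph{Case 2: $u\in A_j$.} The load is at most $s=1+(s-1)$. By Eq.~\eqref{eq:outer}, this case covers at most an $\eta$ fraction of the elements $u\in A_i$.

\smallskip
The average over all $(u,\tau)$ is thus at most $1+2(s-1)\eta\le1+\eps/2$, and Theorem~\ref{thm:main} applies. The sets $\cE_j$ and the numbers $T$ and $P$ do not depend on $s$, so one evaluation set serves all $s\in[2,r]$.

It remains to estimate the threshold in Eq.~\eqref{eq:ell}. Note that $\rho>2$ and $\log n>1$, so $\mu>2$ and $\rho^2=O(\mu)$. Eqs.~\eqref{eq:outer} and~\eqref{eq:inner} give $m=O(\mu)$. Since $r^2/\eps\le\rho^2$, we get $P=O(\mu^2)$. The sets $D_u$ are distinct, so $M\le2^m$ and $T\le Mm\le m2^m$. Hence
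\[
4r^2TP^m/\eps\le4\rho^2m(2P)^m=\mu^{O(\mu)},
\]
where all implied constants are absolute.
\end{proof}

\begin{corollary}\label{cor:bounded}
Fix $r\ge2$ and a finite field $\F$. For fixed $\eps$, there are $(n,n-r)$ RS codes that are $\eps$-MSR with every repair degree and have
\[
\ell=(\log n)^{O(\log\log\log n)}.
\]
For $\eps=(\log n)^{-c}$ with fixed $0<c<1/2$, there are such codes with $\ell=n^{o(1)}$.
\end{corollary}

\begin{proof}
In the first case, $\mu=O(\log\log n)$. In the second, $\mu\log\mu=O\bigl((\log n)^{2c}(\log\log n)^2\bigr)=o(\log n)$.
\end{proof}

\begin{remark}
For $d=n-1$, these codes can be repaired without computation at the helpers. Since $p=s$, the vectors $g_\gamma$ are unit vectors. The right-hand side of Eq.~\eqref{eq:helper} is then spanned by at most $(1+\eps)\ell/s$ members of the power basis. Moreover, $\nu_j$ does not depend on the failed node. If node $j$ stores $c_j$ through the coordinates $\tr(t^a\nu_jc_j)$, $a\in[0,\ell-1]$, then it only reads and forwards at most $(1+\eps)\ell/s$ of them.
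\end{remark}

\subsection{Application to Reed-Solomon codes of arbitrary rate}

The threshold in Theorem~\ref{thm:bounded} grows quickly with $r$, because a conflict between two nodes can raise the load from $1$ to $s$. For large $r$, we follow Example~\ref{ex:crt} and take $p$ to be a product of small primes. In general $s$ does not divide such a $p$, and the full Euclidean partition is used.

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that the conclusion of Theorem~\ref{thm:bounded} also holds for every integer $\ell$ with
\[
\log\ell\ge C\,\eps^{-2}(\log r)^4(\log n)\log(\rho\log n).
\]
In particular, for fixed $\eps$ there is one evaluation set, with $\ell=\exp(O(\log^6n))$, whose RS codes of all dimensions are $\eps$-MSR with all repair degrees.
\end{theorem}

\begin{proof}
Let $p_1,\dots,p_h$ be the first $h$ primes, where $h$ is least such that $p:=p_1\cdots p_h\ge r$. By Chebyshev's estimate, the product of the primes up to $x\ge2$ is $\exp(\Omega(x))$. Hence $h\le p_h=O(\log r)$, and
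\[
\theta:=p_1+\dots+p_h=O(\log^2r).
\]
Apply Lemma~\ref{lem:design} with $L=n$ and $\eta=\eps/(4\theta)$. We obtain sets $A_1,\dots,A_n\subseteq[m]$ of size $w$, with pairwise intersections at most $\eta w$ and
\[
m=O\bigl(\eps^{-2}(\log r)^4\log n\bigr).
\]
Put $\cE_j=\{\one_{A_j}\}$.

Fix $s\in[2,r]$ and a node $i$. For $\mathbf u=(u_1,\dots,u_h)\in A_i^h$, use the Chinese remainder theorem to define $\phi_{\mathbf u}:\Z^m\to\Z_p$ by
\[
\phi_{\mathbf u}(z)\equiv z_{u_a}\pmod{p_a}\qquad\text{for all }a\in[h].
\]
This map is additive and $\phi_{\mathbf u}(\one_{A_i})=1$, so it is a coloring for node $i$. We obtain a list of $T=w^h$ colorings.

Let $j\ne i$ and $z\in\Z^m$. The set $\Sigma_j$ consists of multiples of $\one_{A_j}$. The colors on $z-\Sigma_j$ therefore lie in one coset of the subgroup generated by $\phi_{\mathbf u}(\one_{A_j})$. This element is $1$ modulo $p_a$ if $u_a\in A_j$, and $0$ modulo $p_a$ otherwise. Thus
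\[
L_j(\phi_{\mathbf u},z)\le\prod_{a:\,u_a\in A_j}p_a.
\]
For uniformly random $\mathbf u$, the events $u_a\in A_j$ are independent and each has probability at most $\eta$. The average load is at most
\[
\prod_{a=1}^h\bigl(1+\eta(p_a-1)\bigr)\le\exp(\eta\theta)=\exp(\eps/4)\le1+\frac\eps2.
\]
Hence Theorem~\ref{thm:main} applies, again with $\cE_j$, $T$, and $P$ independent of $s$.

Finally, $4r^2/\eps\le P$ and $T\le m^h\le P^h$, so the threshold in Eq.~\eqref{eq:ell} is at most $P^{m+h+1}$. Since $\log P=O(\log(\rho\log n))$, the first assertion follows. The second is the case $r=n-1$.
\end{proof}

\subsection{A lower bound on the subpacketization}

Rawat et al.~\cite{RTGE} showed that linear $\eps$-MSR codes need nearly logarithmic subpacketization. For RS codes, the polynomial method gives a short proof of a logarithmic bound. It holds however large the base field is, so the per-helper requirement cannot be met with $\ell$ independent of $n$.

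\begin{proposition}\label{prop:lower}
If $r=n-k\ge2$ and $\RS_\K(n,k,\Omega)$ is $\eps$-MSR with repair degree $n-1$, then $\ell\ge\frac15\log_2n$.
\end{proposition}

\begin{proof}
Let $\kappa=\lfloor(1+\eps)\ell/r\rfloor$. Then $\kappa<\ell$, and $\kappa\ge1$ because repair requires some download. Fix $i$. There are $\F$-linear maps $R_j:\K\to\K$ of rank at most $\kappa$ such that $c_i=\sum_{j\ne i}R_j(c_j)$ for all codewords $c$. Let $R_j^*$ be the adjoint of $R_j$ under the trace form. For $\zeta\in\K$,
\[
\tr\Bigl(\zeta c_i-\sum_{j\ne i}R_j^*(\zeta)c_j\Bigr)=0
\]
for all codewords. The code is $\K$-linear, so the argument of the trace vanishes. By the description of the dual code, some $f_\zeta\in\K[x]$ of degree less than $r$ satisfies
\[
\nu_if_\zeta(\alpha_i)=\zeta,\qquad\nu_jf_\zeta(\alpha_j)=-R_j^*(\zeta)\quad(j\ne i).
\]
Choose $\kappa+1$ linearly independent values of $\zeta$. The resulting $\kappa+1$ polynomials have independent values at $\alpha_i$ and dependent values at each $\alpha_j$ with $j\ne i$.

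Identify $\K$ with $\F^\ell$. The values of these polynomials at $x\in\K$ form a $(\kappa+1)\times\ell$ matrix, whose entries are polynomials over $\F$ of degree at most $r-1$ in the $\ell$ coordinates of $x$. Some maximal minor $G_i$ is nonzero at $\alpha_i$, and it vanishes at every other $\alpha_j$. Its degree is at most $(r-1)(\kappa+1)\le2r\kappa\le4\ell$. The polynomials $G_1,\dots,G_n$ are therefore linearly independent, and
\[
n\le\binom{5\ell}{\ell}\le2^{5\ell}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We extended the Euclidean basis transformation to colored arrays of multivariate monomials and used it to construct $\eps$-MSR RS codes at every rate. With a fixed number of parities, allowing each helper an arbitrarily small constant overhead lowers the subpacketization from $n^{n+o(n)}$ to $(\log n)^{O(\log\log\log n)}$. This answers the question of Guruswami and Jiang in the high-rate regime.

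The exact order of growth is still unknown. Our upper bound and the logarithmic lower bound differ by a factor $O(\log\log\log n)$ in the exponent of $\log n$, and we do not know whether RS codes can match the $O(\log n)$ of array codes. At constant rate with $d=n-1$, the polynomial bound of~\cite{GJ} is smaller than that of Theorem~\ref{thm:all}. The lower bound $r^{\Omega(1/\eps)}$ conjectured in~\cite{GJ} is not addressed here. Finally, our constants are large, and competitive codes of practical length would require a finer construction.

\appendices

\section{Proof of Lemma~\ref{lem:window}}\label{app:window}

Call a matrix with $a$ rows and at least $a$ columns \emph{good} if any $a$ cyclically consecutive columns are linearly independent. Let $X$ be an $a\times b$ matrix. We use two facts.

\emph{(i) If $[I_a\mid X]$ is good, then so is $[I_a\mid I_a\mid X]$.} Repeat the columns of the second matrix periodically. Any $a$ consecutive columns lie within a stretch $I_a,I_a$ or within a stretch $I_a,X,I_a$. In the first case, they are the unit vectors in some order. In the second, they are cyclically consecutive columns of $[I_a\mid X]$.

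\emph{(ii) If $b\ge1$ and $[I_b\mid X^\top]$ is good, then so is $[I_a\mid X]$.} Rotating columns and changing signs shows that $[-X^\top\mid I_b]$ is good. This is a parity-check matrix of the code generated by $[I_a\mid X]$. A set of coordinates is an information set of a code exactly when its complement is an information set of the dual. The complement of $a$ cyclically consecutive coordinates consists of $b$ cyclically consecutive coordinates, and the claim follows.

We now show by induction on $a+b$ that $[I_a\mid E(a,b)]$ is good for all $a\ge1$ and $b\ge0$. This is clear for $b=0$. If $b\ge a$, the matrix equals $[I_a\mid I_a\mid E(a,b-a)]$, which is good by the induction hypothesis and~(i). If $0<b<a$, then
\[
[I_b\mid E(a,b)^\top]=[I_b\mid I_b\mid E(b,a-b)]
\]
is good for the same reason, and~(ii) completes the step. Since $E(s,p)=[I_s\mid E(s,p-s)]$, the lemma follows.\hfill$\square$

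\section{Proof of Lemma~\ref{lem:design}}\label{app:design}

Let $Q=\lceil\mathrm e^2/\eta\rceil$, $w=\lceil\eta^{-1}\log L\rceil$, and $a=\lceil\eta w\rceil$. Then $\log L\le a\le w$. A uniformly random word in $[Q]^w$ agrees with a given word in at least $a$ positions with probability at most
\[
\binom waQ^{-a}\le\Bigl(\frac{\mathrm ew}{aQ}\Bigr)^a\le\mathrm e^{-a}\le\frac1L.
\]
Hence, as long as fewer than $L$ words have been chosen, some word agrees with each of them in at most $a-1<\eta w$ positions. Choose $L$ words greedily in this way. Their graphs are subsets of $[w]\times[Q]$ of size $w$ with the required intersections. Since $\eta\le1/2$ and $L\ge2$, the ground set has size
\[
m=Qw\le\Bigl(\mathrm e^2+\frac12\Bigr)\Bigl(1+\frac1{2\log2}\Bigr)\eta^{-2}\log L\le14\eta^{-2}\log L.
\]
This proves the lemma.\hfill$\square$

For fixed $\eta$, there are only $L^{O(1)}$ words to examine. Thus, for fixed $r$ and $\eps$, the exponent sets in Theorem~\ref{thm:bounded} can be found deterministically in time polynomial in $n$.

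\end{document}
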